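\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title{Looping of the numbers game and the rounding of alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gashi, Schedler, and Speyer on the looping case of Mozes's numbers game: repeatedly firing vertices of amplitude $<-1$ leads to an outcome independent of the choices made, and does so as quickly as possible. We lift the game to the alcoves of the affine Weyl group, where each move adds one to a single integer coordinate. The outcome of the strategy is then found by rounding up, and termination, uniqueness, and optimality all follow from one inequality. The same coordinates show that the game connects any two configurations of an orbit, and recover the poset of the strategy and its Hilbert polynomial.
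\end{abstract}

\maketitle

\section{Introduction}

\subsection{The numbers game}
The numbers game of Mozes \cite{Moz} is a one-player game modeled on the reflection representation of a Coxeter group (see \cite[\S 4.3]{BB}). It is played on a connected Coxeter graph $\Gamma$, with vertex set $I$ and Cartan matrix $C=(c_{ij})$. A \emph{configuration} is a vector $v\in\R^I$, and its entries are its \emph{amplitudes}. When $v_i<0$, the player may \emph{fire} the vertex $i$, passing to the configuration
\begin{equation}\label{fire}
f_i(v)_j=v_j-c_{ij}v_i \qquad (j\in I).
\end{equation}
A \emph{play} is a sequence of such moves.

The game \emph{loops} if it goes on forever among finitely many configurations. Eriksson \cite{Eri} showed that this happens precisely when $\Gamma$ is affine and $v\neq0$ satisfies $\delta\cdot v=0$, where $\delta$ is a positive null vector of $C$. This is the only case that we consider.

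\subsection{Motivation and results}
Gashi, Schedler, and Speyer \cite{GSS} proved that a looping game can always be brought back to its starting point. They obtained this from their main theorem, which describes a strategy. Start in the orbit of the configuration $\rho$ whose amplitudes on the finite Dynkin graph all equal $1$, and fire only amplitudes $<-1$. Then the game stops at the negative of an image of $\rho$ under a symmetry of $\Gamma$. The endpoint and the number of moves do not depend on the choices made, and no other play reaches a configuration of this form sooner.

The proof in \cite{GSS}, which is the only one known to us, has four parts: a classification of the configurations at which the strategy stops, a confluence lemma proved by induction from the rank two case, an argument by contradiction for termination, and a second induction for optimality.

In \S\ref{mainsec} we prove the whole theorem without these steps, using only textbook facts about alcoves. An alcove $B$ has one integer coordinate for each positive root. Firing an amplitude $-m$ adds one to the coordinate of a root of height $m$, so the strategy consists of the moves which fix the coordinates of the simple roots. Among the alcoves with the same simple coordinates as $B$ there is a largest one, $B^+$, given by rounding up. The strategy must end there, and it is optimal because rounding is monotone. This also gives formulas for the endpoint and the number of moves from any starting point in the orbit. In \S\ref{posetsec} we read off the results of \cite{GSS} on the poset of the strategy; that section is not used in the main proof.

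Our ingredients have all appeared before. The coordinates are those of Shi \cite{Shi}, up to a shift. The boxes obtained by fixing the simple coordinates, and their extreme alcoves, go back to Lusztig \cite{Lus} (see also \cite[\S 2.3]{FL} and \cite{LP}). Hivert, Schilling, and Thi\'ery \cite[Theorem 4.2]{HST}, building on ideas of Kashiwara, interpreted the moves as oriented wall crossings and proved, in the language of $0$-Hecke algebras, that any configuration of an orbit can be reached from any other. Our proof of that statement (Theorem \ref{loopthm}) is a variant of their alcove walk argument. Finally, \cite[\S 4]{GSS} identifies the plays of the strategy from $\rho$ with walks in one box, but as a consequence of the main theorem. Our contribution is to see that the theorem itself, including optimality, follows directly once all the boxes are used together.

\section{Preliminaries on affine Weyl groups}\label{prelimsec}

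As in \cite{GSS}, we take $\Gamma$ to be an extended Dynkin graph with its standard Cartan matrix; for other matrices see Remark \ref{cartanrem}. Thus, let $\Delta^0\subset V^*$ be a finite, reduced, irreducible crystallographic root system, with positive roots $\Delta^0_+$, simple roots $\alpha_j$ ($j\in I_0$), highest root $\theta$, and Weyl group $W_0$. Put $I=I_0\sqcup\{i_0\}$, $\alpha_{i_0}=-\theta$, and $c_{ij}=\alpha_j(\alpha_i^\vee)$. The vector $\delta$ is determined by $\sum_{i\in I}\delta_i\alpha_i=0$ and $\delta_{i_0}=1$.

We identify $V$ with the space of configurations satisfying $\delta\cdot v=0$, by setting $v_i=\alpha_i(v)$. Then \eqref{fire} becomes $f_i(v)=v-\alpha_i(v)\alpha_i^\vee$, so $f_i$ is the reflection in $W_0$ attached to $\alpha_i$.

An \emph{automorphism} of $\Gamma$ is a permutation of $I$ preserving $C$, and the \emph{extending} vertices are the images of $i_0$ under automorphisms. For $i$ extending, $\rho^{(i)}\in V$ is the configuration with amplitude $1$ at every vertex other than $i$. Write $\rho=\rho^{(i_0)}$. The height of a root $\beta$ is $\hgt\beta=\beta(\rho)$. It equals $1$ for simple roots and exceeds $1$ for all other positive roots. Let $\omega_j$ ($j\in I_0$) be the fundamental coweights, and let $P^\vee\supseteq Q^\vee$ be the coweight and coroot lattices.

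The \emph{alcoves} are the components of the complement in $V$ of the hyperplanes $\{\beta=m\}$, for $\beta\in\Delta^0_+$ and $m\in\Z$. We use the following facts from \cite[\S\S 4.1--4.5]{Hum}.
\begin{enumerate}
\item[(a)] The set $A=\{x\in V: 0<\beta(x)<1\text{ for all }\beta\in\Delta^0_+\}$ is an alcove. It is an open simplex, with walls $H_j=\{\alpha_j=0\}$ for $j\in I_0$, and $H_{i_0}=\{\theta=1\}$.
\item[(b)] The reflections in the hyperplanes generate the affine Weyl group $W=Q^\vee\rtimes W_0$, which permutes the hyperplanes and acts simply transitively on the alcoves.
\item[(c)] If $s_i$ is the reflection in $H_i$, then $H_i$ is the only hyperplane separating $A$ from $s_iA$.
\end{enumerate}
For $\mu\in P^\vee$ the maps $x\mapsto\mu\pm x$ also permute the hyperplanes, so $\mu\pm A$ are alcoves.

Write $\bar w\in W_0$ for the linear part of $w\in W$; in particular $\bar s_i=f_i$. The \emph{$i$-th wall} of the alcove $wA$ is $wH_i$. Its \emph{inward root}, meaning the root which is constant on the wall and increases towards $wA$, is $\bar w\alpha_i$. The alcove on the other side of this wall is $ws_iA$.

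The \emph{coordinates} of an alcove $B$ are the integers
\[
k_\beta(B)=\lceil\beta(x)\rceil\qquad(\beta\in\Delta^0_+,\ x\in B),
\]
and they determine $B$. We call $k_\beta$ \emph{simple} if $\beta$ is simple. Set $|B|=\sum_\beta k_\beta(B)$, and write $B\le B'$ if $k_\beta(B)\le k_\beta(B')$ for all $\beta\in\Delta^0_+$.

\section{Strong looping and the optimal strategy}\label{mainsec}

Our aim is to prove the following two results, which are \cite[Theorems 3.1 and 3.2]{GSS} together with the refinements given there.

\begin{thm}\label{loopthm}
If $\delta\cdot u=0$, then any configuration in the orbit $W_0u$ can be reached from any other in at most $\sum_{\beta\in\Delta^0_+}\hgt\beta$ moves. In particular, a looping game can always be played back to its initial configuration.
\end{thm}

By \emph{the strategy} we mean the rule: as long as some vertex has amplitude $<-1$, fire any such vertex. The \emph{score vector} $\sigma\in\R^I$ of a play is defined by letting $-\sigma_i$ be the sum of the amplitudes fired at $i$.

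\begin{thm}\label{mainthm}
Let $g\in W_0$.
\begin{enumerate}
\item[(i)] Started at $g\rho$, the strategy stops at $-\rho^{(i)}$ for some extending vertex $i$. The vertex $i$, the number of moves, and the score vector do not depend on the choices made.
\item[(ii)] Any play from $g\rho$ to a configuration $-\rho^{(i')}$, with $i'$ extending, takes at least this many moves, and strictly more unless it follows the strategy.
\item[(iii)] There is an involution $\iota$ of the set of extending vertices such that the strategy leads from $\rho^{(i)}$ to $-\rho^{(\iota(i))}$.
\end{enumerate}
\end{thm}

To the alcove $B=wA$ we attach the configuration $v(B)=\bar w^{-1}\rho$. Each $g\rho$ arises in this way, for instance from $g^{-1}A$. Since $v(B)_i=(\bar w\alpha_i)(\rho)$, \emph{the amplitudes of $v(B)$ are the heights of the inward roots of $B$}. Two short lemmas translate the game.

\begin{lemma}\label{movelem}
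Let $B'$ be the alcove across the $i$-th wall of $B$. Then $v(B')=f_i(v(B))$, and the passage from $B$ to $B'$ changes exactly one coordinate $k_\beta$. Either $k_\beta$ rises by one and $v(B)_i=-\hgt\beta$, or $k_\beta$ falls by one and $v(B)_i=\hgt\beta$.
\end{lemma}

\begin{proof}
If $B=wA$, then $B'=ws_iA$, so $v(B')=f_i\bar w^{-1}\rho$. By (c), the wall is the only hyperplane separating $B$ from $B'$. Its inward root for $B$ is $\pm\beta$ with $\beta\in\Delta^0_+$, and this root decreases as we leave $B$.
\end{proof}

So we may play the game on alcoves. A move is a wall crossing which raises a coordinate, and a play from $B$ to $B'$ has exactly $|B'|-|B|$ moves. The moves allowed by the strategy are those which raise a coordinate that is not simple.

\begin{lemma}\label{playlem}
There is a play from $B$ to $B'$ if and only if $B\le B'$.
\end{lemma}

\begin{proof}
Moves never lower a coordinate, so the condition is necessary. Suppose that $B\le B'$ and $B\ne B'$. The simplex $B$ is cut out by its walls, so one of them separates $B$ from $B'$. Crossing it moves one coordinate a step towards its value on $B'$. This step is upward, so it is a move, and the new alcove is still $\le B'$. Now induct on $|B'|-|B|$.
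\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Given an alcove $B$, round its points up to the coweight $\lambda(B)=\sum_{j\in I_0}k_{\alpha_j}(B)\,\omega_j$, and set
\[
B^+=\lambda(B)-A,\qquad\text{so that}\qquad k_\beta(B^+)=\beta(\lambda(B))\quad\text{for all }\beta\in\Delta^0_+.
\]
Thus $B^+$ depends only on the simple coordinates of $B$, and has the same simple coordinates as $B$. Because positive roots are nonnegative combinations of simple roots,
\begin{equation}\label{round}
B\le B^+,\qquad\text{and}\qquad B\le D\ \Longrightarrow\ B^+\le D^+.
\end{equation}

(i) Start from any alcove $B$ with $v(B)=g\rho$. The strategy fixes the simple coordinates, so each alcove $D$ that it reaches satisfies $D\le D^+=B^+$. It therefore stops. It cannot stop at $D\ne B^+$, since Lemma \ref{playlem} gives a play from $D$ to $B^+$, and that play raises no simple coordinate. Hence the strategy stops at $B^+$, after $|B^+|-|B|$ moves.

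The inward roots of $B^+=\lambda(B)-A$ are the $-\alpha_j$, $j\in I$. So, writing $B^+=wA$, we have $\bar w\alpha_{\pi(j)}=-\alpha_j$ for a permutation $\pi$ of $I$. This $\pi$ preserves $C$, so $i=\pi(i_0)$ is extending. For $j\in I_0$, the amplitude of $v(B^+)$ at $\pi(j)$ is $-\hgt\alpha_j=-1$. Thus $v(B^+)=-\rho^{(i)}$.

The score vector satisfies
\[
\sum_{j\in I}\sigma_j\alpha_j^\vee=v(B^+)-v(B),\qquad
\sum_{j\in I}\sigma_j=\sum_{\beta\in\Delta^0_+}\bigl(k_\beta(B^+)-k_\beta(B)\bigr)\hgt\beta .
\]
These equations determine $\sigma$, because the linear relation among the $\alpha_j^\vee$ is unique up to scale and has positive coefficients.

(ii) Suppose that a play leads from $B$ to an alcove $D$ with $v(D)=-\rho^{(i')}$. The strategy has no move at $D$, so $D=D^+$ by the first paragraph of (i). Since $B\le D$, \eqref{round} gives $B^+\le D$. The play therefore has $|D|-|B|\ge|B^+|-|B|$ moves. If equality holds, then $D=B^+$, so no simple coordinate was raised.

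(iii) By (i) with $g=1$ and the symmetry of $\Gamma$, the strategy leads from each $\rho^{(i)}$ to a well-defined $-\rho^{(\iota(i))}$. If firing a vertex takes $v$ to $v'$, then firing the same vertex takes $-v'$ to $-v$, and the amplitude fired is the same. So reversing and negating our play gives a play of the strategy from $\rho^{(\iota(i))}$ to $-\rho^{(i)}$. Hence $\iota(\iota(i))=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loopthm}]
We first connect $g\rho$ to $g'\rho$, for $g,g'\in W_0$. Choose $B'$ with $v(B')=g'\rho$, and put $\mu=\lambda(B')-\rho\in P^\vee$. On $B'$ we have $0<\alpha_j-\alpha_j(\mu)<1$ for $j\in I_0$, so
\[
\beta(\mu)+1\le k_\beta(B')\le\beta(\mu)+\hgt\beta\qquad(\beta\in\Delta^0_+).
\]
The reflections in the hyperplanes through $\mu$ generate a subgroup of $W$ whose linear parts exhaust $W_0$. Hence some image $B$ of $\mu+A$ under this subgroup has $v(B)=g\rho$. Each $k_\beta(B)$ is $\beta(\mu)$ or $\beta(\mu)+1$. Thus $B\le B'$ and $|B'|-|B|\le\sum_\beta\hgt\beta$, and Lemma \ref{playlem} gives the required play.

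For a general orbit, take $u$ dominant and apply the same sequence of reflections to $gu$. Their product is $g'g^{-1}$, since $\rho$ has trivial stabilizer, so we arrive at $g'u$. A root which is negative on $\rho$ is nonpositive on $u$, so each step fires an amplitude $\le0$. The steps with amplitude $0$ change nothing, and we omit them.
\end{proof}

\begin{rem}\label{explrem}
The proof computes the outcome. Write $\sum_{\beta\in\Delta^0_+}\beta=\sum_{j\in I_0}b_j\alpha_j$. For $B=g^{-1}A$, the coordinate $k_\beta(B)$ is $1$ if $g\beta>0$ and $0$ otherwise. So the number of moves from $g\rho$ is
\begin{equation}\label{count}
\sum_{j\in I_0:\ g\alpha_j>0}b_j\;-\;\#\{\beta\in\Delta^0_+:g\beta>0\}.
\end{equation}
Moreover, $\lambda(B)$ is the vertex of $B^+$ opposite its $i$-th wall, and the corresponding vertex of $A$ is $\omega_i$, where $\omega_{i_0}=0$. Hence the final vertex $i$ satisfies $\omega_i\equiv\sum_{j\in I_0:\,g\alpha_j>0}\omega_j\pmod{Q^\vee}$. For $g=1$ there are $\sum_{\beta\in\Delta^0_+}(\hgt\beta-1)$ moves, and $\omega_{\iota(i_0)}\equiv\rho$.

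For example, in type $\widetilde{C_2}$, with $\delta=(1,2,1)$, the strategy runs
\[
(-3,1,1)\to(3,-2,1)\to(-1,2,-3)\to(-1,-1,3).
\]
Listing the positive roots by their heights $1,1,2,3$, the coordinates along the way are $(1,1,1,1)$, $(1,1,1,2)$, $(1,1,2,2)$, and $(1,1,2,3)$.
\end{rem}

\begin{rem}\label{cartanrem}
Any Cartan matrix on an affine Coxeter graph which has a positive null vector arises from the standard one by replacing each $\alpha_i$ by $r_i\alpha_i$, with $r_i>0$. For a tree one rescales edge by edge; in type $\widetilde{A_1}$ the null vector forces the product of the off-diagonal entries to be $4$. For a cycle one can make the entries $-r$ in one direction and $-r^{-1}$ in the other, and then the null vector forces $r+r^{-1}=2$. Rescaling does not change the signs of amplitudes, so Theorem \ref{loopthm} holds for all of these matrices.

Theorem \ref{mainthm} also extends, whenever $r_i=\tau(\alpha_i)$ for a $W_0$-invariant function $\tau$ on $\Delta^0$. Define $\rho$ by $r_j\alpha_j(\rho)=1$ for $j\in I_0$, and put $\hgt\beta=\tau(\beta)\beta(\rho)$. A nonsimple positive root is sent by some simple reflection to a positive root of smaller height, so by induction it has height $>1$. The proof of Theorem \ref{mainthm} now applies word for word. This covers the nonintegral matrices considered at the end of \cite[\S 3]{GSS}, namely those with $c_{ij}=c_{ji}$ along edges of odd order, under the convention of that paper that $\delta_i=1$ at every extending vertex.
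\end{rem}

\section{The resulting poset and its Hilbert polynomial}\label{posetsec}

For an extending vertex $i$, let $P^{(i)}$ be the set of configurations which the strategy can reach from $\rho^{(i)}$, ordered by reachability under the strategy. Let $\Pi=\{x\in V:0<\alpha_j(x)<1\text{ for all }j\in I_0\}$ be the unit hypercube. The two statements below are from \cite[\S\S 4--5]{GSS}.

\begin{prop}\label{posetprop}
The posets $P^{(i)}$ are isomorphic to one another and partition $W_0\rho$. The map $B\mapsto v(B)$ is an isomorphism from the alcoves in $\Pi$, ordered by $\le$, onto $P^{(i_0)}$. This poset is selfdual and is graded by $|B|-|A|$, and its covering pairs are the pairs of adjacent alcoves.
\end{prop}

\begin{proof}
The alcoves in $\Pi$ are those whose simple coordinates all equal $1$, and $A$ is the least of them. By Lemmas \ref{movelem} and \ref{playlem}, the strategy leads from such an alcove $B$ exactly to the alcoves $B'\ge B$ in $\Pi$, crossing one wall at each move. Two alcoves with the same configuration differ by a translation in $Q^\vee$, so $B\mapsto v(B)$ is injective on the alcoves in $\Pi$. This gives the isomorphism, the grading, and the covering pairs. The map $x\mapsto\rho-x$ preserves $\Pi$ and reverses the order.

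Automorphisms of $\Gamma$ identify the $P^{(i)}$ with one another. They also normalize $W_0$ and hence permute the roots. So, for $i$ extending, $\{\alpha_j\}_{j\ne i}$ is a base of $\Delta^0$, and therefore $\rho^{(i)}\in W_0\rho$. Finally, $W_0\rho$ is closed under negation. Reversing and negating plays shows that $v\in P^{(i)}$ if and only if the strategy leads from $-v$ to $-\rho^{(i)}$. For $v\in W_0\rho$ this holds for exactly one $i$, by Theorem \ref{mainthm}.
\end{proof}

Let $m_j$ ($j\in I_0$) be the exponents of $W_0$, and let $b_j$ be as in Remark \ref{explrem}. Thus $b_j$ is the number of hyperplanes separating $A$ from $\omega_j+A$, which is denoted $l(t_j)$ in \cite{GSS}.

\begin{cor}
The Hilbert polynomial of $P^{(i_0)}$ is
\[
\sum_{B\subset\Pi}t^{|B|-|A|}=\prod_{j\in I_0}\frac{1-t^{b_j}}{1-t^{m_j}}.
\]
\end{cor}

\begin{proof}
We argue as in \cite{GSS}. For an alcove $D$ in the dominant chamber, $|D|-|A|$ is the number of hyperplanes separating $D$ from $A$. Bott's formula (see \cite[Theorem 7.1.10]{BB}) states that the sum of $t^{|D|-|A|}$ over these alcoves is $\prod_j(1-t^{m_j})^{-1}$. Each such $D$ is uniquely of the form $B+\sum_jn_j\omega_j$, with $B\subset\Pi$ and $n_j\in\Z_{\ge0}$, and then $|D|=|B|+\sum_jn_jb_j$. Now sum the geometric series.
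\end{proof}

If $w_0$ is the longest element of $W_0$, then \eqref{count} is the statistic of Stembridge and Waugh \cite{SW} evaluated at $w_0g$. In view of Proposition \ref{posetprop}, the corollary is equivalent to their product formula for its generating function.

\end{document}
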